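\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Omin}{\Omega_{\mathrm{min}}}
\newcommand{\Otriv}{\Omega_{\mathrm{triv}}}
\newcommand{\OPA}{\Omega_{\mathrm{PA}}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mfrak}{\mathfrak{m}}

\begin{document}
\title{Fiber integration of semi-algebraic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PA forms of Kontsevich and Soibelman are a standard tool for configuration space integrals, but it was left open whether they are closed under integration along the fiber of a semi-algebraic bundle. We prove that they are. More generally, integration along a proper semi-algebraic family of chains preserves PA forms if and only if the family is continuous. We also show that PA forms coincide with the trivial forms of Campos and Willwacher, and that they model the real homotopy type of every semi-algebraic set, compact or not. We test regularity in blow-up charts. The main point is that PA forms carry the final structure for all such charts.
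\end{abstract}
\maketitle

\section{Introduction}

Kontsevich's proof of the formality of the little disks operad \cite{Ko} integrates forms along the projections between compactified configuration spaces. These projections are semi-algebraic bundles but not smooth bundles. Kontsevich and Soibelman \cite[Appendix]{KS} therefore outlined a de Rham theory for semi-algebraic sets, that of \emph{PA forms}. It underlies the detailed proof of formality \cite{LV} and the real models of configuration spaces of manifolds \cite{CW,Id}.

The aim of this paper is to prove that PA forms are closed under integration along the fiber, and to determine exactly which families of fibers are allowed.

Hardt, Lambrechts, Turchin, and Voli\'c \cite{HLTV} turned the outline of \cite{KS} into a complete theory, at the cost of three restrictions (see the discussion in \cite[Section 9]{HLTV}).
\begin{itemize}
\item Only \emph{minimal} forms are integrated along the fiber. The result is a PA form, and whether it can be integrated again is left open.
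\item Continuous families of chains are replaced by \emph{strongly continuous} ones.
\item The comparison with Sullivan's polynomial forms is proved for compact sets.
\end{itemize}
Campos and Willwacher \cite[Appendix C]{CW} worked around the first restriction. They introduced a subalgebra of \emph{trivial} forms, which can be integrated, and showed that it is quasi-isomorphic to the algebra of PA forms on a compact set. To our knowledge, these are the best results available. We remove all three restrictions.

\subsection{PA forms}
Throughout, sets are semi-algebraic subsets of Euclidean spaces, and maps and functions are continuous and semi-algebraic. A \emph{piecewise map} has semi-algebraic graph but need not be continuous. We write $I=[0,1]$ and $\mathring I=(0,1)$.

Let $C_*(X)$ be the complex of semi-algebraic chains of $X$, and let $C^*(X)=\mathrm{Hom}(C_*(X),\R)$. The algebra $\Omin(X)\subset C^*(X)$ of \emph{minimal forms} is spanned by the cochains $f_0\,df_1\cdots df_k$, where the $f_i$ are functions on $X$ (see Section 2.2).

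\begin{defn}\label{families}
A \emph{family of $l$-chains} is an assignment $\Phi:X\to C_l(Y)$.
\begin{enumerate}
\item $\Phi$ is \emph{trivialized} if, on each connected component $S$ of $X$, there are finitely many maps $G_j:S\times I^l\to Y$ and integers $n_j$ such that
\[
\Phi(x)=\sum_j n_j\,G_j(x,\cdot)_*[I^l]\qquad (x\in S).
\]
\item $\Phi$ is \emph{strongly continuous} if it is trivialized on each member of a finite closed cover of $X$.
\item $\Phi$ is \emph{admissible} if it is trivialized on each member of a finite partition of $X$, by maps $G_j$ such that all the points $(x,G_j(x,u))$ lie in a set $Y_0\subset X\times Y$ that is proper over $X$.
\item $\Phi$ is \emph{continuous} if it is admissible and, for every map $c:I\to X$, the currents $\Phi(c(t))$ converge weakly to $\Phi(c(0))$ as $t\to0$.
\end{enumerate}
\end{defn}

In \cite{HLTV}, the set $Y$ lies over $X$, and compact oriented manifolds are used in place of cubes. Replacing $Y$ by $X\times Y$ and triangulating the manifolds shows that (2) leads to the same forms. Part (4) is our version of the weaker continuity envisaged in \cite{KS}.

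An admissible family defines a homomorphism $C_k(X)\to C_{k+l}(Y)$, $\gamma\mapsto\gamma\ltimes\Phi$, which sweeps $\Phi$ along $\gamma$ (Lemma \ref{sweep}). For $\omega\in C^{k+l}(Y)$, define $\int_\Phi\omega\in C^k(X)$ by
\[
\Bigl\langle\int_\Phi\omega,\gamma\Bigr\rangle=\langle\omega,\gamma\ltimes\Phi\rangle .
\]
Similarly, if $F$ is compact, $c\in C_l(F)$, and $\mu\in C^{k+l}(X\times F)$, define $\int_c\mu\in C^k(X)$ by $\langle\int_c\mu,\gamma\rangle=\langle\mu,\gamma\times c\rangle$.

\begin{defn}
(1) The space $\OPA(X)$ of \emph{PA forms} is spanned by the cochains $\int_\Phi\mu$ with $\Phi$ strongly continuous and $\mu$ minimal.

(2) The space $\Otriv(X)$ of \emph{trivial forms} is spanned by the cochains $\int_c\mu$ with $\mu$ minimal.
\end{defn}

Every chain is an integer combination of images of cubes, so
\[
\Omin(X)\subset\Otriv(X)\subset\OPA(X).
\]
The difficulty in integrating a PA form is the following. The closed sets on which the form is trivial cut the fibers into pieces, and these pieces need not vary continuously with the base point.

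\subsection{Charts and the final structure}
Our method has a parallel in Kihara's work \cite{Ki} on diffeological spaces. There, the simplex $\Delta^p\subset\R^{p+1}$ has no smooth retraction onto a horn. Kihara gives it the \emph{final} structure for the cone charts
\[
\varphi_i:\Delta^{p-1}\times[0,1)\longrightarrow\Delta^p,\qquad \varphi_i(x,t)=(1-t)(i)+t\,d^i(x),
\]
which blow up the vertices and, inductively, the other faces. The required maps are then constructed in the charts, where they are regular.

Our treatment of fiber integration also uses charts. Consider the cochains that become trivial forms in blow-up charts, by which we mean after pullback along a proper surjection. In suitable charts the fibers can be straightened into cubes by iterating the cone formula, and integration over a cube causes no trouble. In the smooth setting the final structure differs from the original one \cite[Appendix]{Ki}. In our setting, a retraction argument shows that the two agree.

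Our method rests on three properties.

\begin{property}
Let $E$ be closed in $X$, and let $\omega\in\Otriv(X)$ restrict to zero on $E$. Then $\omega$ is a sum of forms $\int_c g_0\,dg_1\cdots dg_m$ in which all the functions $g_i$ on $X\times F$ vanish on $E\times F$.
\end{property}

\begin{property}
Let $p:X'\to X$ be a proper surjection and $\omega\in C^*(X)$. If $p^*\omega$ is a trivial form, then so is $\omega$.
\end{property}

\begin{property}
A family $\Phi:X\to C_l(Y)$ is continuous if and only if $\Phi\circ p$ is trivialized for some proper surjection $p:X'\to X$.
\end{property}

Property 3 is close in spirit to Teissier's theorem that a proper subanalytic map becomes triangulable after local blowings-up of its target \cite{Te}. We prove it directly, by adapting the proof of the triangulation theorem in \cite[Chapter 8]{vdD}.

\subsection{Integration along the fiber}
The first theorem identifies the PA forms and shows that they descend along charts.

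\begin{thm}\label{descent}
For every $X$, we have $\OPA(X)=\Otriv(X)$. For every proper surjection $p:X'\to X$, the diagram
\[
\OPA(X)\xrightarrow{\ p^*\ }\OPA(X')\rightrightarrows\OPA(X'\times_XX')
\]
is an equalizer.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Let $\Phi:X\to C_l(Y)$ be an admissible family. Then $\int_\Phi$ carries $\OPA(Y)$ into $\OPA(X)$ if and only if $\Phi$ is continuous. In that case, the following hold for $\omega\in\OPA^{k+l}(Y)$.
\begin{enumerate}
\item $q^*\int_\Phi\omega=\int_{\Phi\circ q}\omega$ for every map $q:X'\to X$.
\item $d\int_\Phi\omega=\int_\Phi d\omega+(-1)^k\int_{\partial\Phi}\omega$.
\item If $f:Y\to X$ is a map and each $\Phi(x)$ is supported in $f^{-1}(x)$, then $\int_\Phi(f^*\alpha\cdot\omega)=\alpha\cdot\int_\Phi\omega$ for all $\alpha\in\OPA(X)$.
\end{enumerate}
\end{thm}

The fundamental chains of the fibers of an oriented semi-algebraic bundle form a strongly continuous family \cite[Section 8]{HLTV}, which is continuous by Property 3. Thus we obtain the answer to the original question.

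\begin{cor}
Let $\pi:Y\to X$ be an oriented semi-algebraic bundle whose fibers are compact $l$-manifolds. Then the pushforward of minimal forms in \cite{HLTV} extends to a map $\pi_*:\OPA^{k+l}(Y)\to\OPA^k(X)$ satisfying base change, the fiberwise Stokes formula, and the projection formula.
\end{cor}

Integration over an interval gives homotopy invariance, which removes the compactness hypothesis. Let $\APL$ denote Sullivan's polynomial forms with real coefficients.

\begin{thm}\label{homotopy}
On the category of all semi-algebraic sets, $\OPA$ and $\APL$ are connected by a zigzag of natural quasi-isomorphisms of commutative differential graded algebras.
\end{thm}

Section 2 collects background and constructs $\gamma\ltimes\Phi$. Properties 1, 2, and 3 are established in Sections 3, 4, and 5, and the theorems are deduced from them in Section 6. The Appendix exhibits a continuous family that is not strongly continuous.

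\section{Semi-algebraic chains and their families}

\subsection{Semi-algebraic sets}
A map is \emph{proper} if inverse images of compact sets are compact. A proper map is closed, and so is its product with an identity map. We use the following standard results.

\begin{itemize}
\item[(S1)] Every set is homeomorphic to a union of open simplices of a finite complex, compatibly with finitely many given subsets. A piecewise map is continuous on each member of a finite partition of its domain, and on the complement of a closed subset of lower dimension. Every surjection has a piecewise section. See \cite{BCR,vdD}.
\item[(S2)] If $E$ is closed in $X$, then every function on $E$ extends to $X$, and $E$ has an open neighborhood $U$ whose closure $\overline U$ in $X$ retracts onto $E$ \cite{DK1}.
\item[(S3)] Every set has a deformation retract homeomorphic to a finite polyhedron \cite{DK1}. Semi-algebraic homotopy groups agree with topological ones \cite[Chapter III]{DK2}.
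\end{itemize}

\subsection{Chains and forms}
We recall the facts that we need from \cite[Sections 3--5]{HLTV}. By a \emph{$k$-cell} we mean a bounded oriented $k$-dimensional semi-algebraic smooth submanifold of a Euclidean space.

\begin{itemize}
\item[(C1)] Let $\sigma$ be a $k$-cell and $g:\sigma\to\R^n$ a bounded piecewise map. For every smooth $k$-form $\beta$, the integral $\int_\sigma g^*\beta$, taken over the smooth locus of $g$, converges absolutely. This defines a current $g_*[\sigma]$. It is an integer combination of disjoint $k$-cells contained in $g(\sigma)$, and so it vanishes if $\dim g(\sigma)<k$.
\item[(C2)] The group $C_k(X)$ is generated by the currents $[\sigma]$ of the $k$-cells that are relatively compact in $X$. The cells can be subdivided to fit any finite partition of $X$. A map $h$ induces a chain map with $h_*g_*[\sigma]=(hg)_*[\sigma]$. The cross product is natural and associative, and
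\[
\partial(\gamma\times c)=\partial\gamma\times c+(-1)^{\deg\gamma}\gamma\times\partial c .
\]
\item[(C3)] We have $\langle f_0\,df_1\cdots df_k,[\sigma]\rangle=\int_\sigma f_0\,df_1\wedge\dots\wedge df_k$. With $\langle d\omega,\gamma\rangle=\langle\omega,\partial\gamma\rangle$, both $\Omin\subset\OPA$ are contravariant functors to commutative differential graded algebras, and minimal forms obey the usual rules of calculus. With our orientation conventions, the product of trivial forms is
\begin{equation}\label{product}
\int_{c'}\nu\cdot\int_c\mu=(-1)^{l'k}\int_{c'\times c}\nu\mu,
\end{equation}
where $l'=\deg c'$ and $k=\deg\int_c\mu$.
\end{itemize}

\begin{lem}\label{basic}
\begin{enumerate}
\item Trivial forms are closed under pullbacks and under $d$.
\item If $\omega\in\Otriv(X\times I^l)$, then $\int_{[I^l]}\omega\in\Otriv(X)$.
\item If $E$ is closed in $X$, then $\Otriv(X)\to\Otriv(E)$ is surjective.
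\end{enumerate}
\end{lem}

\begin{proof}
Parts 1 and 2 follow from the properties of the cross product; in particular, $\int_{[I^l]}\int_c\mu=\int_{[I^l]\times c}\mu$. For Part 3, use (S2) to extend the functions involved from $E\times F$ to $X\times F$.
\end{proof}

\subsection{Sweeping a family along a chain}
Let $\Phi$ be admissible. Write $\gamma\in C_k(X)$ as $\sum m_\sigma[\sigma]$, where each cell $\sigma$ lies in one connected piece on which $\Phi$ is trivialized. Using the data $n_j,G_j$ of that piece, set
\[
\gamma\ltimes\Phi=\sum_{\sigma}\sum_j m_\sigma n_j\,(G_j)_*[\sigma\times\mathring I^l].
\]
The images are relatively compact in $Y$ because $Y_0$ is proper over $X$. For strongly continuous families, this is the operation of \cite{HLTV}.

\begin{lem}\label{sweep}
\begin{enumerate}
\item The chain $\gamma\ltimes\Phi$ depends only on $\gamma$ and $\Phi$.
\item For a map $q:X'\to X$ and $\gamma'\in C_k(X')$, we have $\gamma'\ltimes(\Phi\circ q)=(q_*\gamma')\ltimes\Phi$.
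\end{enumerate}
\end{lem}

\begin{proof}
(1) Subdividing the cells does not change the sum. After subtracting two choices of data, it remains to show that the sum vanishes when $\Phi=0$ on a cell $\sigma$. It suffices to show that the chain
\[
T=\sum_j n_j\,(\pr,G_j)_*[\sigma\times\mathring I^l]\in C_{k+l}(X\times Y)
\]
is zero. By (C1), $T=\sum m_\tau[\tau]$ with disjoint cells $\tau$ whose fibers over $\sigma$ have dimension at most $l$. Hence each projection $\tau\to\sigma$ is a submersion on a dense open set.

Let $\alpha$ be a smooth $k$-form on the ambient space of $X$, and $\beta$ a smooth $l$-form on that of $Y$. Fubini's theorem gives
\[
\langle T,\alpha\wedge\beta\rangle=\int_\sigma\langle\Phi(x),\beta\rangle\,\alpha=0 .
\]
Near a generic point of $\tau$, we can choose $\alpha$ and $\beta$ with small supports so that $\alpha\wedge\beta$ is nonnegative and nonzero on $\tau$, and vanishes on the other cells. Thus $m_\tau=0$.

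(2) The maps $G_j\circ(q\times1)$ show that $\Phi\circ q$ is admissible. After subdividing, we may assume that $\gamma'=[\sigma']$ and that $q(\sigma')$ lies in one piece. We may also assume that either $q|_{\sigma'}$ is a diffeomorphism onto a cell or $\dim q(\sigma')<k$. In the first case, the formula is a change of variables. In the second, both sides vanish by (C1).
\end{proof}

\begin{lem}\label{chaindescent}
Let $p:X'\to X$ be a proper surjection. Then
\[
C^*(X)\xrightarrow{\ p^*\ }C^*(X')\rightrightarrows C^*(X'\times_XX')
\]
is an equalizer. In particular, $p^*$ is injective.
\end{lem}

\begin{proof}
Choose a piecewise section $s$ of $p$. Since $p$ is proper, $x\mapsto[s(x)]$ is an admissible family of $0$-chains. It gives a homomorphism $s_*:C_k(X)\to C_k(X')$ with $p_*s_*=1$. Hence $p^*$ is injective.

Suppose that $\pr_1^*\omega'=\pr_2^*\omega'$, and set $\omega=\omega'\circ s_*$. For a cell $\sigma'$ of $X'$, the chain $(1,sp)_*[\sigma']$ of $X'\times_XX'$ has projections $[\sigma']$ and $(sp)_*[\sigma']$. The latter equals $s_*p_*[\sigma']$ by Lemma \ref{sweep}(2). Therefore $\omega'=p^*\omega$.
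\end{proof}

\section{Verification of Property 1}

A trivial form can vanish on $E$ because of an identity between integrals, while its integrands do not vanish there. We remove such cancellations with a retraction. Two lemmas are needed. The first is a factorization argument of the kind familiar from excision theorems \cite{Wo}.

\begin{lem}\label{ideal}
Let $D$ be closed in $W$, and let $\mfrak$ be the ideal of functions on $W$ that vanish on $D$. The differential ideal of $\Omin(W)$ generated by $\mfrak$ is spanned by the forms $g_0\,dg_1\cdots dg_m$ with all $g_i\in\mfrak$.
\end{lem}

\begin{proof}
Let $J$ be the span of these forms. It contains $\mfrak$ and lies in the differential ideal, so we must show that $J$ is a differential ideal. It is clearly closed under multiplication by functions.

Every $g_0\in\mfrak$ is a product $uv$ of elements of $\mfrak$, namely $u=|g_0|^{1/2}$ and $v=\mathrm{sgn}(g_0)|g_0|^{1/2}$. For any function $f$, we have
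\[
g_0\,df=v\,d(uf)-(vf)\,du,\qquad dg_0=u\,dv+v\,du .
\]
All the functions on the right-hand sides lie in $\mfrak$. Hence $J$ is closed under multiplication by $df$ and under $d$.
\end{proof}

\begin{lem}\label{cutoff}
Let $\nu_i\in\Omin(N\times F_i)$ satisfy $\sum_i\int_{c_i}\nu_i=0$. Then $\sum_i\int_{c_i}\rho\nu_i=0$ for every function $\rho:N\to I$.
\end{lem}

\begin{proof}
For a cell $\sigma$ of $N$, set $\sigma_t=\{x\in\sigma\mid\rho(x)>t\}$. The integrals in (C3) converge absolutely, so Fubini's theorem gives
\[
\sum_i\langle\rho\nu_i,[\sigma]\times c_i\rangle=\int_0^1\sum_i\langle\nu_i,[\sigma_t]\times c_i\rangle\,dt=0 .\qedhere
\]
\end{proof}

\begin{prop}[Property 1]\label{P1}
Let $E$ be closed in $X$, and let $\omega\in\Otriv(X)$ restrict to zero on $E$. Then $\omega$ is a sum of forms $\int_c g_0\,dg_1\cdots dg_m$ with all $g_i$ vanishing on $E\times F$.
\end{prop}

\begin{proof}
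Write $\omega=\sum_i\int_{c_i}\mu_i$, where each $\mu_i$ is a monomial $f_0\,df_1\cdots df_m$ on $X\times F_i$. By (S2), choose an open neighborhood $U$ of $E$ and a retraction $r:\overline U\to E$. Choose also a function $\rho:X\to I$ equal to $1$ on $E$ and to $0$ outside $U$.

For each monomial, extend $f_j\circ(r\times1)$ from $\overline U\times F_i$ to a function $\tilde f_j$ on $X\times F_i$, and set
\[
\nu_i=\rho\tilde f_0\,d\tilde f_1\cdots d\tilde f_m .
\]
We claim that $\sum_i\int_{c_i}\nu_i=0$. This cochain vanishes on cells outside $U$, where $\rho=0$. On $\overline U$, we have $\nu_i=\rho\cdot(r\times1)^*\mu_i$ and
\[
\sum_i\int_{c_i}(r\times1)^*\mu_i=r^*(\omega|_E)=0 .
\]
The claim now follows from Lemma \ref{cutoff}.

Consequently, $\omega=\sum_i\int_{c_i}(\mu_i-\nu_i)$. The functions $\rho-1$ and $\tilde f_j-f_j$ vanish on $E\times F_i$. Hence $\mu_i-\nu_i$ lies in the differential ideal generated by such functions, and Lemma \ref{ideal} completes the proof.
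\end{proof}

\section{Verification of Property 2}

Functions that vanish on the exceptional set of a blow-up descend to the base. Together with Property 1, this shows that passing to the final structure adds no new forms.

\begin{prop}[Property 2]\label{P2}
Let $p:X'\to X$ be a proper surjection and $\omega\in C^*(X)$. If $p^*\omega$ is a trivial form, then so is $\omega$.
\end{prop}

\begin{proof}
We use induction on $\dim X$, starting with the empty set. The proof has three steps.

\smallskip
\noindent\emph{Step 1: Reduction to a blow-up.}
By (S1), there are a closed set $Z\subset X$ with $\dim Z<\dim X$ and a continuous section $s$ of $p$ over $V=X\setminus Z$. Put $E=p^{-1}(Z)$. The set $s(V)$ is closed in $p^{-1}(V)$, so $s(V)\cup E$ is closed in $X'$. We replace $X'$ by this subset. Then $p$ is still a proper surjection, $p^*\omega$ is still trivial, and $p$ is bijective over $V$.

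\smallskip
\noindent\emph{Step 2: Reduction to $\omega|_Z=0$.}
The induction hypothesis, applied to $E\to Z$, shows that $\omega|_Z$ is trivial. By Lemma \ref{basic}(3), it extends to a trivial form on $X$. After subtracting this extension from $\omega$, we may assume that $\omega|_Z=0$.

\smallskip
\noindent\emph{Step 3: Descent of the integrands.}
Now $p^*\omega$ is a trivial form that vanishes on $E$. By Proposition \ref{P1},
\[
p^*\omega=\sum\int_c g_0\,dg_1\cdots dg_m ,
\]
where each $g_i$ vanishes on $E\times F$. Such a function is constant on the fibers of $p\times1:X'\times F\to X\times F$, which is a closed surjection. Hence $g_i=\bar g_i\circ(p\times1)$ for a continuous function $\bar g_i$, and $\bar g_i$ is semi-algebraic.

The trivial form $\sum\int_c\bar g_0\,d\bar g_1\cdots d\bar g_m$ on $X$ has the same pullback as $\omega$. It equals $\omega$ by Lemma \ref{chaindescent}.
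\end{proof}

\section{Verification of Property 3}

We first construct charts in which the fibers of a set are unions of cubes, and then apply them to families of chains.

\subsection{Charts}
A \emph{partial simplex} is a set $P$ lying between an open simplex $\mathring P$ and its closure. A \emph{chart} of $X$ is a proper map $p:P\to X$ from a partial simplex. An \emph{atlas} of a subset $S\subset X$ is a finite family of charts of $X$ such that the union of the sets $p(\mathring P)$ is $S$.

An atlas of $X$ gives a proper surjection $\coprod P\to X$. Atlases can be composed: given an atlas of $S$ and, for each of its charts, an atlas of $\mathring P\subset P$, the composites form an atlas of $S$.

\begin{lem}\label{atlas}
Suppose given a bounded piecewise map $a:X\to\R^m$ and finitely many subsets of $X$. Then $X$ has an atlas such that, for every chart,
\begin{enumerate}
\item $p(\mathring P)$ is contained in or disjoint from each of the given subsets, and
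\item $a\circ p|_{\mathring P}$ extends to a map on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure $W$ of the graph of $a$ in $X\times\R^m$ is proper over $X$. Triangulate $W$ compatibly with the graph and with its parts over the given subsets. The closures in $W$ of the open simplices contained in the graph are the required charts.
\end{proof}

For $A\subset X\times\R^N$, let $A(x)\subset\R^N$ denote its fiber over $x$. A \emph{cube} over a partial simplex $P$ is a map $H:P\times I^d\to\R^N$, for some $d\ge0$. We write $H_x=H(x,\mathring I^d)$.

\begin{prop}\label{cubes}
Let $A_1,\dots,A_m\subset X\times\R^N$ have bounded projections to $\R^N$. Then $X$ has an atlas in which each chart $p:P\to X$ carries a finite set of cubes with the following properties.
\begin{enumerate}
\item For $x\in\mathring P$, each $H(x,\cdot)$ is injective on the open cube, and the sets $H_x$ are pairwise disjoint.
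\item For each $i$, there is a subset of the cubes, independent of $x\in\mathring P$, for which $A_i(p(x))=\bigcup H_x$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=0$, apply Lemma \ref{atlas}, with one $0$-dimensional cube over each chart. Let $N>0$, and assume the result for $N-1$. After rescaling, all the fibers lie in the open unit ball $B$. We proceed in three steps.

\smallskip
\noindent\emph{Step 1: Blowing up the coefficients.}
The sets $A_i$ are described by the signs of finitely many polynomials $R_j(x,y)$. For $x\in X$, multiply $1-|y|^2$ by those $R_j(x,\cdot)$ that are not identically zero. Divide the product by the norm of its coefficient vector, and call the result $a(x)$. Then $a$ is a piecewise map from $X$ to the unit sphere in a space of polynomials of bounded degree. Membership in $A_i(x)$ is constant on every connected set on which $a(x)$ has no zero.

Call a unit vector $v$ \emph{good} for a polynomial $Q$ if $Q$ does not vanish identically on any line of direction $v$ that meets $\overline B$. Every $Q\ne0$ has a good vector: take one at which its top homogeneous part is nonzero. Since $\overline B$ is compact, the same vector is good for all polynomials near $Q$. Hence the unit sphere is covered by finitely many closed balls, each having a common good vector.

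Apply Lemma \ref{atlas} to $a$ and the inverse images of these balls. Since atlases can be composed, it suffices to treat one chart $P$ and to construct an atlas of $\mathring P\subset P$. We pull the sets $A_i$ back to $\mathring P$, and denote by $a$ the continuous extension to $P$. After a rotation, the last coordinate vector is good for every $a(x)$, $x\in P$. Therefore
\[
\Sigma=\{(x,y)\in P\times\overline B\mid a(x)(y)=0\}
\]
is closed in $P\times\R^N$ and has finite fibers over $P\times\R^{N-1}$.

\smallskip
\noindent\emph{Step 2: Applying the induction hypothesis.}
Let $B'$ be the open unit ball of $\R^{N-1}$. Partition $\mathring P\times B'$ into finitely many sets $C$ with two properties. First, the part of $\Sigma$ over $C$ is the union of the graphs of functions $\xi_1<\dots<\xi_r$ on $C$. Second, each graph, and each open band between consecutive graphs, is contained in or disjoint from each $A_i$. This is possible by (S1) and the choice of $a$. Because of the factor $1-|y|^2$, the graphs and bands cover the part of $A_i$ over $C$.

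Apply the induction hypothesis to the sets $C\subset P\times\R^{N-1}$. By property (2), each resulting chart $q:P'\to P$ maps $\mathring P'$ either into $\mathring P$ or into its complement. We keep the charts of the first kind, which form an atlas of $\mathring P$. Over them, we keep the cubes $H$ that are used for some set $C$.

\smallskip
\noindent\emph{Step 3: Coning.}
For such a cube $H$, the function
\[
\eta_j(x,u)=\xi_j(q(x),H(x,u))
\]
is bounded and continuous on the convex set $\mathring P'\times\mathring I^d$. Consider its set of cluster values at a point $(x,u)\in P'\times I^d$. By convexity, this set is a decreasing intersection of nonempty compact intervals, so it is connected. Since $\Sigma$ is closed, it lies in the finite fiber of $\Sigma$ over $(q(x),H(x,u))$. It is therefore a single point, and $\eta_j$ extends to a function on $P'\times I^d$.

The cubes
\begin{align*}
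(x,u)&\longmapsto\bigl(H(x,u),\ \eta_j(x,u)\bigr),\\
(x,u,t)&\longmapsto\bigl(H(x,u),\ (1-t)\eta_j(x,u)+t\,\eta_{j+1}(x,u)\bigr)
\end{align*}
parametrize the graphs and the bands. They satisfy (1) and (2).
\end{proof}

\subsection{Continuous families}

\begin{lem}\label{limit}
Let $\Phi$ be admissible, and let $c:I\to X$ be a map. As $t\to0$, the currents $\Phi(c(t))$ converge weakly to a current with compact support. If $\Phi$ is trivialized, the limit is $\Phi(c(0))$.
\end{lem}

\begin{proof}
For small $\epsilon>0$, the set $c((0,\epsilon])$ lies in one piece on which $\Phi$ is trivialized. The maps $K_j(t,u)=G_j(c(t),u)$ are continuous and bounded on $(0,\epsilon]\times I^l$. By (C2), for $0<t<\epsilon$,
\[
\Phi(c(\epsilon))-\Phi(c(t))=\sum_jn_j\Bigl(\partial(K_j)_*\bigl([t,\epsilon]\times[I^l]\bigr)+(K_j)_*\bigl([t,\epsilon]\times\partial[I^l]\bigr)\Bigr).
\]
By the absolute convergence in (C1), the right-hand side has a weak limit as $t\to0$. If $\Phi$ is trivialized, then $K_j$ is continuous at $t=0$ as well, and the same formula holds for $t=0$.
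\end{proof}

\begin{prop}[Property 3]\label{P3}
A family $\Phi:X\to C_l(Y)$ is continuous if and only if $\Phi\circ p$ is trivialized for some proper surjection $p:X'\to X$.
\end{prop}

\begin{proof}
$(\Longleftarrow)$ Let $s$ be a piecewise section of $p$. Then $\Phi=\Phi\circ p\circ s$ is trivialized on each piece where $s$ is continuous. For $Y_0$, take the union of the images of the maps $(x',u)\mapsto(p(x'),G_j(x',u))$, which is proper over $X$. Thus $\Phi$ is admissible.

Given $c:I\to X$, the piecewise map $s\circ c$ takes values in a compact set. It is therefore continuous on some interval $(0,\epsilon]$ and has a limit at $0$. This lifts $c|_{[0,\epsilon]}$ to $X'$, and Lemma \ref{limit} applies to $\Phi\circ p$.

$(\Longrightarrow)$ Let $Y\subset\R^M$, and choose a homeomorphism $e$ from $\R^M$ onto an open ball. For each connected piece $S$ of $X$ and each of its maps $G_j$, set
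\[
A_j=\{(x,u,e(G_j(x,u)))\mid x\in S,\ u\in\mathring I^l\}\subset X\times\R^{l+M}.
\]
Apply Proposition \ref{cubes} to all these sets and to the sets $S\times\{0\}$. It suffices to show that $\Phi\circ p$ is trivialized for each chart $p:P\to X$. By the choice of the sets, $p(\mathring P)$ lies in one piece $S$.

Let $H=(H',H'')$ be a cube used for $A_j$. For $x\in\mathring P$, we have
\[
H''(x,u)=e\bigl(G_j(p(x),H'(x,u))\bigr).
\]
The set $(1\times e)(Y_0)$ is proper over $X$, hence closed in $X\times\R^M$. By continuity, $H''$ takes values in $e(Y)$ on the whole of its domain. Thus $\widetilde H=e^{-1}H''$ is a map to $Y$.

For $x\in\mathring P$, the maps $H'(x,\cdot)$ are injective on the open cubes, and their images partition $\mathring I^l$. In particular, these cubes have dimension at most $l$. For a cube of dimension $l$, let $\varepsilon_H=\pm1$ record whether $H'(x,\cdot)$ preserves orientation. This sign does not depend on $x$, because $\mathring P$ is connected. Summing over the cubes of dimension $l$, we get
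\[
[I^l]=\sum_H\varepsilon_H\,H'(x,\cdot)_*[I^l].
\]
Push this identity forward by $G_j(p(x),\cdot)$ and sum over $j$. We find that $\Phi\circ p$ agrees on $\mathring P$ with the trivialized family
\[
\Psi(x)=\sum_j\sum_Hn_j\varepsilon_H\,\widetilde H(x,\cdot)_*[I^l]\qquad(x\in P).
\]

Finally, join an arbitrary $x\in P$ to the barycenter of $\mathring P$ by a segment. Along this segment, $\Psi$ converges to $\Psi(x)$ by Lemma \ref{limit}, and $\Phi\circ p$ converges to $\Phi(p(x))$ by continuity. Hence $\Phi\circ p=\Psi$ on $P$.
\end{proof}

\section{Proofs of Theorems \ref{descent}, \ref{main}, and \ref{homotopy}}

\subsection{Proof of Theorem \ref{descent}}
Let $\Phi$ be strongly continuous and $\mu$ minimal. A finite closed cover on which $\Phi$ is trivialized gives a proper surjection $p:\coprod X_\alpha\to X$. By Lemma \ref{sweep}(2), on each component of the source,
\begin{equation}\label{upstairs}
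p^*\int_\Phi\mu=\sum_jn_j\int_{[I^l]}G_j^*\mu .
\end{equation}
Thus $p^*\int_\Phi\mu$ is trivial, and Proposition \ref{P2} shows that $\int_\Phi\mu$ is trivial. Hence $\OPA(X)=\Otriv(X)$.

Now let $p$ be any proper surjection, and let $\omega'\in\OPA(X')$ satisfy $\pr_1^*\omega'=\pr_2^*\omega'$. By Lemma \ref{chaindescent}, $\omega'=p^*\omega$ for a unique cochain $\omega$. Since $\omega'$ is trivial, so is $\omega$, by Proposition \ref{P2}. \qed

\subsection{Proof of Theorem \ref{main}}
Suppose that $\Phi$ is continuous, and let $\omega\in\OPA(Y)$. By Proposition \ref{P3}, choose a proper surjection $p:X'\to X$ such that $\Phi\circ p$ is trivialized. Formula \eqref{upstairs} holds with $\omega$ in place of $\mu$. Each $G_j^*\omega$ is trivial by Theorem \ref{descent}, and so is its integral over $I^l$ by Lemma \ref{basic}(2). Proposition \ref{P2} now shows that $\int_\Phi\omega$ is a PA form.

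\smallskip
Next we prove the three formulas. Formula (1) is Lemma \ref{sweep}(2). The family $\partial\Phi$ is trivialized after composition with $p$, so it is continuous. Since $p^*$ is injective, formula (2) can be checked on $X'$, where it is the boundary formula in (C2).

For (3), put $\widehat\Phi(x)=[x]\times\Phi(x)\in C_l(X\times Y)$. The condition on supports gives $\widehat\Phi(x)=(f,1)_*\Phi(x)$. It therefore suffices to show that
\[
\int_{\widehat\Phi}\pr_1^*\alpha\cdot\pr_2^*\omega=\alpha\cdot\int_\Phi\omega .
\]
After pulling back to $X'$, this reduces to
\[
\int_{[I^l]}\pr^*\alpha'\cdot\theta=\alpha'\cdot\int_{[I^l]}\theta,
\]
where $\alpha'=\int_{c'}\nu$ is a trivial form on $X'$ and $\theta=\int_c\mu$ is a trivial form of degree $k+l$ on $X'\times I^l$. Let $l'=\deg c'$. By \eqref{product}, the two sides are
\[
(-1)^{l'(k+l)}\int_{[I^l]\times c'\times c}\nu\mu\qquad\text{and}\qquad(-1)^{l'k}\int_{c'\times[I^l]\times c}\nu\mu .
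\]
They agree, because interchanging $[I^l]$ and $c'$ contributes $(-1)^{ll'}$.

\smallskip
Conversely, suppose that $\Phi$ is admissible and that $\int_\Phi$ preserves PA forms. Let $c:I\to X$ be a map, and let $\beta$ be a polynomial $l$-form on the ambient space of $Y$. Then $h=c^*\int_\Phi\beta$ is a PA form of degree $0$ on $I$, with $h(t)=\langle\Phi(c(t)),\beta\rangle$. The form $dh$ is trivial, so it is given by absolutely convergent integrals. Hence
\[
h(t)-h(0)=\langle dh,[0,t]\rangle\longrightarrow0\qquad(t\to0).
\]
Thus the limit current of Lemma \ref{limit} agrees with $\Phi(c(0))$ on polynomial forms. Both currents have compact support, so they are equal. Therefore $\Phi$ is continuous. \qed

\subsection{Proof of Theorem \ref{homotopy}}
We begin with homotopy invariance.

\begin{lem}\label{invariance}
Semi-algebraically homotopic maps induce chain homotopic maps on $\OPA$.
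\end{lem}

\begin{proof}
Let $H:X\times I\to Y$ be a homotopy from $f_0$ to $f_1$, and let $\omega\in\OPA^n(Y)$. By Theorem \ref{main}, $K\omega=\int_{[I]}H^*\omega$ is a PA form. By (C2), $K\,d\omega-dK\omega=(-1)^n(f_1^*\omega-f_0^*\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
The algebras $A_n=\OPA(\Delta^n)$ form a simplicial commutative differential graded algebra. For a simplicial set $L$, let $A(L)$ be the algebra of simplicial maps from $L$ to $A_\bullet$. If $L$ is a finite ordered simplicial complex, Theorem \ref{descent} applied to the cover by closed simplices gives
\begin{equation}\label{glue}
A(L)=\OPA(|L|).
\end{equation}

By \eqref{glue} and Lemma \ref{basic}(3), compatible forms on any set of faces of $\Delta^n$ extend to $\Delta^n$. In other words, $A_\bullet$ is extendable. By Lemma \ref{invariance}, the cohomology of $A_n$ is $\R$, in degree $0$. Polynomial forms are minimal, so we have a morphism $(\APL)_\bullet\to A_\bullet$ of extendable simplicial algebras that is a quasi-isomorphism in each simplicial degree. By \cite[Proposition 10.5]{FHT}, such a morphism induces a quasi-isomorphism $\APL(L)\to A(L)$ for every simplicial set $L$.

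Let $S^{\mathrm{sa}}X$ be the subcomplex of semi-algebraic simplices in the singular complex $SX$. Horns are piecewise linear retracts of simplices, so $S^{\mathrm{sa}}X$ is a Kan complex. By (S3), its inclusion into $SX$ is a weak equivalence. We obtain natural morphisms
\[
\OPA(X)\xrightarrow{\ \kappa\ }A(S^{\mathrm{sa}}X)\longleftarrow\APL(S^{\mathrm{sa}}X)\longleftarrow\APL(SX),
\]
where $\kappa$ pulls a form back to all simplices. The last two arrows are quasi-isomorphisms.

It remains to treat $\kappa$. By (S3), choose a finite ordered complex $L$ such that $|L|$ is a deformation retract of $X$. Then $L\to S^{\mathrm{sa}}X$ is a weak equivalence, so $A(S^{\mathrm{sa}}X)\to A(L)$ is a quasi-isomorphism. By \eqref{glue}, its composite with $\kappa$ is the restriction $\OPA(X)\to\OPA(|L|)$, which is a quasi-isomorphism by Lemma \ref{invariance}. Hence $\kappa$ is a quasi-isomorphism.
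\end{proof}

\appendix
\section{A continuous family that is not strongly continuous}

The following example shows that closed covers do not suffice in Property 3, so that blow-up charts are really needed. Let $X$ be the closed unit disk in $\R^2$. For $x\ne0$, put $\theta(x)=x_1/|x|$. Define $\Phi:X\to C_1(\R)$ by
\[
\Phi(x)=\bigl[\theta(x),\ \theta(x)+|x|\bigr]\quad(x\neq0),\qquad\Phi(0)=0 .
\]

\begin{prop}
The family $\Phi$ is continuous but not strongly continuous.
\end{prop}

\begin{proof}
In the cone chart $S^1\times I\to X$, $(v,t)\mapsto tv$, the family is trivialized by $G(v,t,u)=v_1+tu$. It is continuous by Proposition \ref{P3}.

Suppose that $\Phi$ is trivialized on each member of a finite closed cover, which we may take to consist of connected sets. For $x\ne0$, the point $\theta(x)$ occurs in $\partial\Phi(x)$. It is therefore one of the values $G_j(x,0)$ or $G_j(x,1)$. These are finitely many continuous functions on closed subsets of $X$, so $\theta$ has only finitely many cluster values at the origin. But every point of $[-1,1]$ is a cluster value.
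\end{proof}

\begin{rem}
The same chart shows why Property 2 has no smooth analogue. The function $x_1^3/|x|^2$ becomes $tv_1^3$ in the chart, which is smooth, although the function is not smooth on the disk. The step of our argument that fails for smooth functions is the extraction of square roots in Lemma \ref{ideal}.
\end{rem}

\end{document}
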